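\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ctens}{\mathbin{\hat{\otimes}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Finiteness Theorem]{A Short Proof of the Finiteness
Theorem for Deformations of Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher and Chinburg proved that, for topologically finitely generated abelian
groups and for certain tame fundamental groups, the versal deformation of a
complex has a representative that is strictly perfect over the versal
deformation ring. We give a short proof, by showing that every cohomology class
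of a deformation comes from a representation that is free of finite rank.
An example shows that some hypothesis on the group is necessary.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}
\label{s:intro}

The purpose of this paper is to give a short and self-contained proof of the
main theorem of Bleher and Chinburg in \cite{BCfinite}. That theorem allows one
to describe the versal deformations of certain complexes by finitely many
matrices.

Let $G$ be a profinite group and let $k$ be a field of characteristic $p>0$.
Mazur's deformation theory of representations \cite{Mazur} was extended in
\cite{BCderived} to complexes $V^\bullet$ of pseudocompact $k[[G]]$-modules
whose total cohomology is finite dimensional. Under a finiteness condition on
the cohomology of $G$, such a complex has a versal deformation ring
$R(G,V^\bullet)$ and a versal deformation $U(G,V^\bullet)$. The latter is an
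object of a derived category, and \cite[Question 1.1]{BCfinite} asks whether it
has a representative that is strictly perfect over $R(G,V^\bullet)$, i.e.
bounded with terms that are finitely generated and projective over this ring.
We will prove the following result, which is \cite[Thm. 1.2]{BCfinite}.

\begin{thm}[Bleher--Chinburg]
\label{thm:intro}
Assume that one of the following holds.
\begin{enumerate}
\item[(i)] The group $G$ is abelian and topologically finitely generated.
\item[(ii)] The group $G$ is the tame fundamental group, along a strict normal
crossings divisor, of a regular local ring with finite residue field of
characteristic $\ell\ne p$, as described in \cite[\S 3]{BCfinite} and recalled
in \S$\ref{s:finiteness}$.
\end{enumerate}
Then $U(G,V^\bullet)$ is isomorphic in $D^-(R(G,V^\bullet)[[G]])$ to a bounded
complex whose terms are free of finite rank over $R(G,V^\bullet)$.
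\end{thm}

As in \cite[Thm. 3.1]{BCfinite}, we obtain this for every quasi-lift of
$V^\bullet$, and the resulting complex is concentrated in any given interval of
degrees containing the cohomology of $V^\bullet$.

The proof in \cite{BCfinite} passes to a quotient of $G$ whose completed group
ring is Noetherian, by work of Lazard, and then modifies a representative three
times. The terms are first given large annihilators, then made finitely
generated by an Artin--Rees argument, and finally made free by Weierstrass
preparation. Divisors with several components require a further induction.

Our proof treats one cohomology class at a time. Let $X^\bullet$ be a quasi-lift
over a ring $A$. A class in $\HH^0(X^\bullet)$ is a morphism
$A[[G]]\to X^\bullet$. We divide $A[[G]]$ successively by one monic polynomial
in each generator of $G$, choosing the polynomial to annihilate the module of
\emph{morphisms from the previous quotient to $X^\bullet$} in the derived
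category. The class then factors through each quotient, and the last quotient is
free of finite rank over $A$. The theorem follows by taking mapping cones. We
need no Noetherian property of group rings, no Artin--Rees Lemma and no
Weierstrass preparation, and all the groups in Theorem \ref{thm:intro} are
handled together.

Several ingredients come from earlier work. The use of monic polynomials in the
generators, and of the two-sided ideals generated by $(z^N-1)^{N'}$ for $z$ in
the inertia group, is due to Bleher and Chinburg
\cite[Props. 3.5, 3.6 and 3.9]{BCfinite}. We reprove what we need in Lemmas
\ref{lem:regular} and \ref{lem:normal}; the proof of the latter adapts
Grothendieck's argument for quasi-unipotence \cite[Appendix]{SerreTate}. In
commutative algebra, mapping Koszul complexes into a complex with torsion
cohomology in order to shorten it is a known technique; see Foxby and Halvorsen
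\cite[Prop. 23]{FH} for a dual form, Sanders and Sane \cite[Lemma 3.1]{SS}, and
Krishnamoorthy and Sane \cite{KS}. Proposition \ref{prop:factor} is an analogue
for the possibly non-commutative ring $A[[G]]$. The passage from that
proposition to the theorem is a variant of the usual construction of finite free
complexes \cite[III Lemma 12.3]{Hartshorne}.

The paper is organized as follows. In \S\ref{s:lifts} we fix notation and prove
a form of Nakayama's Lemma for complexes. In \S\ref{s:finiteness} we prove
Theorem \ref{thm:intro}. In \S\ref{s:ex}, which is not used in the proof, we
show that the conclusion can fail for $G=\mathrm{SL}_2(\mathbb{Z}_p)$.


\section{Quasi-lifts and pseudocompact modules}
\label{s:lifts}

Fix a complete local commutative Noetherian ring $W$ with residue field $k$, and
write $\hat{\mathcal{C}}$ for the category of complete local commutative
Noetherian $W$-algebras with the same residue field. Throughout, $A$ is an object
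of $\hat{\mathcal{C}}$ with maximal ideal $m_A$. For a profinite set
$T=\varprojlim T_i$ we put $A[[T]]=\varprojlim A[T_i]$. Modules are
pseudocompact left modules unless they are called abstract, and $D^-(\Lambda)$
is the derived category of bounded above complexes of modules over a
pseudocompact ring $\Lambda$. We view a module as a complex in degree $0$, and
we abbreviate $k\ctens^{\LL}_AX^\bullet$ to $X_k^\bullet$.

\begin{rem}
\label{rem:basic}
We use the following standard facts (see \cite{Brumer,Gabriel}).
\begin{enumerate}
\item[(i)] The $\Lambda$-modules form an abelian category with enough
projectives, in which kernels and cokernels are the abstract ones. In
particular, continuous homomorphisms have closed images. One has
$\Hom_{D^-(\Lambda)}(\Lambda,X^\bullet[i])=\HH^i(X^\bullet)$.
\item[(ii)] The completed tensor product $\ctens_A$ is right exact, $A[[T]]$ is
a projective $A$-module, and $A[[T\times T']]=A[[T]]\ctens_AA[[T']]$. Derived
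tensor products over $A$ commute with forgetting a $G$-action, and they are
computed termwise on bounded above complexes whose terms are projective over
$A$.
\item[(iii)] If $M$ is a non-zero $A$-module, then $k\ctens_AM=M/m_AM$ is
non-zero. If $\HH^i(X^\bullet)=0$ for $i>c$, then $\HH^i(X_k^\bullet)=0$ for
$i>c$ and $\HH^c(X_k^\bullet)=k\ctens_A\HH^c(X^\bullet)$.
\end{enumerate}
\end{rem}

Let $V^\bullet\in D^-(k[[G]])$ have finite dimensional total cohomology.

\begin{dfn}
\label{def:main}
\begin{enumerate}
\item[(a)] A \emph{quasi-lift} of $V^\bullet$ over $A$ is a complex
$X^\bullet\in D^-(A[[G]])$ of finite tor dimension for $\ctens_A$, together with
an isomorphism $X_k^\bullet\cong V^\bullet$ in $D^-(k[[G]])$.
\item[(b)] Let $a\le b$ be integers. A complex $X^\bullet$ in $D^-(A)$ or in
$D^-(A[[G]])$ has \emph{type $[a,b]$} if $\HH^i(X_k^\bullet)$ is finite
dimensional for all $i$ and is zero for $i\notin[a,b]$.
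\item[(c)] A \emph{lattice} is an $A[[G]]$-module that is free of finite rank
over $A$.
\end{enumerate}
\end{dfn}

The versal deformation is constructed in \cite[Thm. 2.14]{BCderived} whenever
$\HH^i(G,M)$ is finite dimensional for all $i$ and all finite dimensional
discrete $k[[G]]$-modules $M$. It is a quasi-lift $U(G,V^\bullet)$ over a ring
$R(G,V^\bullet)$ in $\hat{\mathcal{C}}$, and every quasi-lift over $A$ is
isomorphic to its derived base change along some morphism $R(G,V^\bullet)\to A$.
To prove Theorem \ref{thm:intro} we only need to know that it is a quasi-lift.

\begin{lemma}
\label{lem:nakayama}
If $X^\bullet\in D^-(A)$ has type $[a,b]$, then $\HH^i(X^\bullet)$ is finitely
generated over $A$ for all $i$ and is zero for $i\notin[a,b]$. If $a=b$, then
$\HH^a(X^\bullet)$ is free.
\end{lemma}

\begin{proof}
We use induction on $\dim_k\HH^*(X_k^\bullet)$. We may assume that $X^\bullet$
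is not acyclic. Let $c$ be maximal with $\HH^c(X^\bullet)\neq0$. By Remark
\ref{rem:basic}(iii), some element of $\HH^c(X^\bullet)$ has non-zero image in
$\HH^c(X_k^\bullet)$; in particular $a\le c\le b$. Let $Y^\bullet$ be the cone
of the corresponding morphism $A[-c]\to X^\bullet$. Then $\HH^*(Y_k^\bullet)$ is
the quotient of $\HH^*(X_k^\bullet)$ by a line, so $Y^\bullet$ has type $[a,b]$
and the lemma holds for $Y^\bullet$. We have
$\HH^i(X^\bullet)\cong\HH^i(Y^\bullet)$ for $i\ne c-1,c$, and an exact sequence
$$0\to\HH^{c-1}(X^\bullet)\to\HH^{c-1}(Y^\bullet)\to A\to
\HH^c(X^\bullet)\to\HH^c(Y^\bullet)\to0.$$
This gives the first assertion. If $a=b$, then $\HH^{c-1}(Y^\bullet)=0$ and
$\HH^c(Y^\bullet)$ is free, which gives the second.
\end{proof}


\section{The finiteness theorem}
\label{s:finiteness}

In this section we prove Theorem \ref{thm:intro}. In each of its two cases we
write $G$ as a product of closed subgroups $Z_0,Z_1,\ldots,Z_n$.

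\medbreak

\noindent{\bf Case A:} $G$ is abelian and topologically finitely generated. Then
$G=Z_0\times Z_1\times\cdots\times Z_n$, where $Z_j\cong\mathbb{Z}_p$ for
$j\ge1$, and $Z_0$ is the product of a finite $p$-group and a pro-$p'$ group.

\medbreak

\noindent{\bf Case B:} $G$ is the tame fundamental group of a regular local ring
$S$, with residue field of order $q$ and characteristic $\ell\ne p$, along a
strict normal crossings divisor with $n-1$ components. We put $Z_0=1$. Then
\begin{equation}
\label{eq:tame}
G=(Z_1\times\cdots\times Z_{n-1})\rtimes Z_n,
\end{equation}
where $Z_j\cong\prod_{\ell'\ne\ell}\mathbb{Z}_{\ell'}$ for $1\le j<n$, and
$Z_n\cong\hat{\mathbb{Z}}$ is topologically generated by a Frobenius element
$z_n$ with $z_nzz_n^{-1}=z^q$ for $z\in Z_1\times\cdots\times Z_{n-1}$ (see
\cite{GM}). This is exactly the group treated in \cite[\S 3]{BCfinite}. Here, as
implicitly there, $S$ is understood to be henselian, so that (\ref{eq:tame})
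holds.

\medbreak

In both cases, $Z_j$ is procyclic with infinite Sylow $p$-subgroup for $j\ge1$.
We fix a topological generator $z_j$ of $Z_j$, with $z_n$ as above in case B.
The subgroups $Z_j$ with $j<n$ are normal and commute with one another. Hence
multiplication $\prod_{j=0}^nZ_j\to G$ is a homeomorphism for every ordering of
the factors. We put
$$B=A[[G]]\qquad\mbox{and}\qquad R_j=A[[Z_j]],$$
and we write $\Hom$ for $\Hom_{D^-(B)}$.

\begin{thm}
\label{thm:main}
Let $G$ be as in case A or case B. Every complex $X^\bullet\in D^-(B)$ of type
$[a,b]$ is isomorphic in $D^-(B)$ to a complex of lattices concentrated in
degrees $a,\ldots,b$.
\end{thm}

If the cohomology of $V^\bullet$ lies in degrees $a,\ldots,b$, then every
quasi-lift of $V^\bullet$ has type $[a,b]$ by definition. So Theorem
\ref{thm:main} contains \cite[Thm. 3.1]{BCfinite}, and Theorem \ref{thm:intro}
is the case $X^\bullet=U(G,V^\bullet)$.


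\subsection{Proof of Theorem \ref{thm:main}}
\label{ss:main}

The proof rests on the following result, which we establish in
\S\ref{ss:factor}.

\begin{prop}
\label{prop:factor}
Suppose that each cohomology group of $X^\bullet\in D^-(B)$ is finitely
generated over $A$. Then every morphism $u:B\to X^\bullet$ in $D^-(B)$ factors
through a lattice.
\end{prop}

Granting this, we prove Theorem \ref{thm:main} by induction on $b-a$. After a
shift we may assume $b=0$. By Lemma \ref{lem:nakayama}, the cohomology of
$X^\bullet$ is finitely generated over $A$ and lies in degrees $a,\ldots,0$. If
$a=0$, the same lemma shows that $X^\bullet\cong\HH^0(X^\bullet)$ is a lattice.

Suppose $a<0$. Apply Proposition \ref{prop:factor} to finitely many generators
of $\HH^0(X^\bullet)=\Hom(B,X^\bullet)$ and take the direct sum. This gives a
lattice $F$ and a triangle
$$Y^\bullet\to F\to X^\bullet\to Y^\bullet[1]$$
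in which $F\to\HH^0(X^\bullet)$ is surjective. Thus $Y^\bullet$, and hence
$Y_k^\bullet$, has no cohomology in positive degrees. In the exact sequence
$$\HH^{i-1}(X_k^\bullet)\to\HH^i(Y_k^\bullet)\to\HH^i(F/m_AF),$$
the outer terms are finite dimensional, and they vanish for $i\le a$. So
$Y^\bullet$ has type $[a+1,0]$. By induction we may take it to be a complex of
lattices concentrated in degrees $a+1,\ldots,0$.

Since $Y^\bullet$ has a projective resolution in degrees $\le0$, we have
$\Hom(Y^\bullet,F)=\Hom_B(\HH^0(Y^\bullet),F)$. The morphism $Y^\bullet\to F$
is therefore represented by an actual map of complexes, given by
$Y^0\to\HH^0(Y^\bullet)\to F$. Its mapping cone
$$Y^{a+1}\to\cdots\to Y^0\to F$$
is a complex of lattices in degrees $a,\ldots,0$ that is isomorphic to
$X^\bullet$. \qed


\subsection{Proof of Proposition \ref{prop:factor}}
\label{ss:factor}

We need two lemmas about monic polynomials in the generators $z_j$. In both of
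them, $1\le j\le n$.

\begin{lemma}
\label{lem:regular}
If $g\in A[x]$ is monic, then multiplication by $g(z_j)$ is injective on $R_j$,
and its cokernel is free of finite rank over $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nakayama}, it suffices to show that the complex
$R_j\xrightarrow{g(z_j)}R_j$ in degrees $-1$ and $0$ has type $[0,0]$. So we may
assume $A=k$. Let $d=\deg g$. In the cokernel, the span of
$1,z_j,\ldots,z_j^{d-1}$ is closed and contains the dense image of $k[z_j]$.
Hence the cokernel is finite dimensional.

We have $R_j=\varprojlim k[x]/(x^m-1)$, where $m$ runs over the indices of the
open subgroups of $Z_j$. If $m$ is such an index, then so is $mp^d$. Suppose
$g(z_j)r=0$, and let $h\in k[x]$ represent $r$ at level $mp^d$. Then
$x^{mp^d}-1=(x^m-1)^{p^d}$ divides $gh$. Every irreducible factor of $g$ has
multiplicity at most $d\le p^d-1$, so $x^m-1$ divides $h$. Thus $r$ vanishes at
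every level $m$, and $r=0$.
\end{proof}

\begin{lemma}
\label{lem:normal}
Let $E$ be an abstract $B$-module that is finitely generated over $A$. There is
a monic $g\in A[x]$ such that $f=g(z_j)$ annihilates $E$, and such that $Bf=fB$
if $j<n$.
\end{lemma}

\begin{proof}
Write $z=z_j$. By the Cayley--Hamilton Theorem, $h(z)E=0$ for some monic
$h\in A[x]$, of degree $d$ say. In case A, or if $j=n$, we take $g=h$.

Otherwise, conjugation by $z_n^s$ shows that $h(z^{q^s})E=0$ for all $s\ge0$.
Let $C$ be the commutative $A$-subalgebra of $\mathrm{End}_A(E)$ generated by
$z^{\pm1}$, and let $\mathfrak{p}$ be a prime ideal of $C$. The $d+1$ elements
$z,z^q,\ldots,z^{q^d}$ are roots of $h$ in the domain $C/\mathfrak{p}$, so two
of them are equal there. Hence $z^N-1\in\mathfrak{p}$ for $N=(q^d)!$. As
$\mathfrak{p}$ is arbitrary, $z^N-1$ is nilpotent in $C$. So some power
$f=(z^N-1)^{N'}$ annihilates $E$.

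Let $\gamma\in G$. Since $Z_j$ is normal, $\gamma z^N\gamma^{-1}$ is a limit of
positive powers of $z^N$, so $\gamma(z^N-1)\gamma^{-1}$ lies in the closed ideal
$(z^N-1)R_j$. Thus $\gamma f\gamma^{-1}\in fR_j=R_jf$, which gives
$\gamma f\in fB$ and $f\gamma^{-1}\in Bf$. Since $G$ spans a dense
$A$-submodule of $B$ and since $fB$ and $Bf$ are closed, it follows that
$Bf=fB$.
\end{proof}

To prove Proposition \ref{prop:factor}, we will choose $f_j\in R_j$ successively
for $j=0,\ldots,n$. Writing
$$\overline{R}_j=R_j/f_jR_j\qquad\mbox{and}\qquad
\Lambda_j=B/(Bf_0+\cdots+Bf_j),$$
we require the following properties.
\begin{enumerate}
\item[(a)] $\overline{R}_j$ is free of finite rank over $A$, and $Bf_j=f_jB$ if
$j<n$.
\item[(b)] $\Hom(\Lambda_j,X^\bullet[i])$ is finitely generated over $A$ for all
$i$.
\item[(c)] $u$ is the composition of $B\to\Lambda_j$ with a morphism
$u_j:\Lambda_j\to X^\bullet$.
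\end{enumerate}

\medbreak

\noindent\textit{Step $1$: The choice of $f_0$.}
Let $H=\HH^0(X^\bullet)$. The module $H/m_AH$ is finite dimensional, hence
discrete, so some open pro-$p'$ subgroup $K$ of $Z_0$ acts trivially on it. Let
$e\in A[[K]]$ be the limit of the averaging idempotents of the finite quotients
of $K$, and put $f_0=1-e$. (In case B, $f_0=0$.) Then $f_0$ is a central
idempotent of $B$ and $\overline{R}_0=A[Z_0/K]$, which gives (a). Since
$B\cong Bf_0\oplus\Lambda_0$, we have (b). Finally, $f_0H\subseteq m_AH$ implies
$f_0H\subseteq m_Af_0H$, so $\Hom(Bf_0,X^\bullet)=f_0H$ is zero by Nakayama's
Lemma. This gives (c).

\medbreak

\noindent\textit{Step $2$: The choice of $f_j$ for $1\le j\le n$.}
By (a) for the earlier indices, $\Lambda_{j-1}=B/(f_0B+\cdots+f_{j-1}B)$ is a
quotient ring of $B$. Right multiplication on $\Lambda_{j-1}$ therefore makes
$$E=\Hom(\Lambda_{j-1},X^\bullet)$$
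into an abstract left $B$-module, which is finitely generated over $A$ by (b).
Let $f_j$ be the element that Lemma \ref{lem:normal} provides for $E$. By Lemma
\ref{lem:regular}, it satisfies (a).

Order the factors of $G$ as $Z_0,\ldots,Z_{j-1},Z_{j+1},\ldots,Z_n,Z_j$, and
write $B$ as the completed tensor product over $A$ of the $R_i$ in this order.
For $i<j$, left multiplication by $f_i$ acts only on the factor $R_i$, because
$Z_0,\ldots,Z_{j-1}$ commute. Hence
\begin{equation}
\label{eq:tensor}
\Lambda_{j-1}\cong
\left(\overline{R}_0\ctens\cdots\ctens\overline{R}_{j-1}\ctens
R_{j+1}\ctens\cdots\ctens R_n\right)\ctens R_j
\end{equation}
as right $R_j$-modules. By Lemma \ref{lem:regular}, the sequence
$0\to R_j\xrightarrow{f_j}R_j\to\overline{R}_j\to0$ is split exact over $A$, so
it remains exact after tensoring with the factor in parentheses. We obtain an
exact sequence of left $B$-modules
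$$0\to\Lambda_{j-1}\xrightarrow{\ \cdot f_j\ }\Lambda_{j-1}\to\Lambda_j\to0.$$
Since $A$ is Noetherian, the long exact sequence for $\Hom(-,X^\bullet)$ gives
(b). This long exact sequence contains the segment
$$\Hom(\Lambda_j,X^\bullet)\to E\xrightarrow{\ f_j\ }E,$$
whose second map is zero. So $u_{j-1}\in E$ comes from a morphism
$u_j:\Lambda_j\to X^\bullet$, which gives (c).

\medbreak

It remains to observe that
$\Lambda_n\cong\overline{R}_0\otimes_A\cdots\otimes_A\overline{R}_n$ as
$A$-modules. This is clear if $n=0$, and otherwise it follows from
(\ref{eq:tensor}) for $j=n$. So $\Lambda_n$ is a lattice by (a), and $u$ factors
through it by (c). This proves Proposition \ref{prop:factor}, and with it
Theorems \ref{thm:main} and \ref{thm:intro}. \qed


\section{An example}
\label{s:ex}

In this section we show that Theorem \ref{thm:intro} does not extend to all
groups for which versal deformations exist. Let $k=\mathbb{F}_p$,
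$W=A=\mathbb{Z}_p$ and $G=\mathrm{SL}_2(\mathbb{Z}_p)$. We use two classical
facts.
\begin{enumerate}
\item[(i)] The groups $\HH^i(G,M)$ are finite for all finite discrete
$k[[G]]$-modules $M$, and
$$\mathrm{Ext}^3_{\mathbb{Z}_p[[G]]}(\mathbb{Z}_p,\mathbb{Z}_p)
\otimes_{\mathbb{Z}_p}\mathbb{Q}_p\cong
\HH^3(\mathfrak{sl}_2,\mathbb{Q}_p)^G\cong\mathbb{Q}_p$$
(Lazard \cite[Chap. V, 2.2.4 and 2.4.10]{Lazard}).
\item[(ii)] Continuous finite dimensional representations of $G$ over
$\mathbb{Q}_p$ are semisimple. Indeed, they are analytic, so Weyl's theorem for
$\mathfrak{sl}_2$ gives a projection onto any subrepresentation that commutes
with an open subgroup of $G$ (see \cite{Serre}). One then averages over its
cosets.
\end{enumerate}
By (i), there is a morphism $\beta:\mathbb{Z}_p\to\mathbb{Z}_p[3]$ of infinite
order in $D^-(\mathbb{Z}_p[[G]])$. Complete it to a triangle
$$\mathbb{Z}_p[2]\to X^\bullet\xrightarrow{\alpha}\mathbb{Z}_p
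\xrightarrow{\beta}\mathbb{Z}_p[3],$$
and let $V^\bullet=X_k^\bullet$. The cohomology of $V^\bullet$ is $k$ in degrees
$-2$ and $0$, and is zero in all other degrees.

\begin{prop}
\label{prop:example}
No complex of $R(G,V^\bullet)[[G]]$-modules representing $U(G,V^\bullet)$ is
strictly perfect over $R(G,V^\bullet)$.
\end{prop}

\begin{proof}
Suppose there is such a complex. The quasi-lift $X^\bullet$ is a base change of
$U(G,V^\bullet)$, so it is isomorphic to a complex $L^\bullet$ of lattices. By
(ii), the surjection from the $0$-cocycles of
$L^\bullet\otimes_{\mathbb{Z}_p}\mathbb{Q}_p$ onto
$\HH^0(L^\bullet)\otimes_{\mathbb{Z}_p}\mathbb{Q}_p=\mathbb{Q}_p$ has a
$G$-equivariant section. Clearing denominators, we find a $G$-invariant cocycle
in $L^0$ whose class $c\in\HH^0(L^\bullet)=\mathbb{Z}_p$ is non-zero. It defines
a morphism $s:\mathbb{Z}_p\to X^\bullet$ with $\alpha\circ s=c$. Then
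$c\beta=\beta\circ\alpha\circ s=0$, contrary to the choice of $\beta$.
\end{proof}

Thus \cite[Question 1.1]{BCfinite} has a negative answer for general $G$, even
for complexes with two non-zero cohomology groups. The example does not address
the problem, also raised in \cite{BCfinite}, of complexes that arise from
arithmetic.


\end{document}
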